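\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{{1/2}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf\Large Optimal Spectral Enclosures and Decay Estimates\\ for Damped Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
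\maketitle

\begin{abstract}
We determine the optimal spectral enclosure for the operator associated with the equation $\ddot z+D\dot z+A_0z=0$ in a Hilbert space, where $D$ is accretive and may be as strong as $A_0$. For all values of the constants in the enclosures of Jacob, Tretter, Trunk and Vogt, we decide whether a system with these constants exists, and we compute the union of the spectra of all such systems. This gives, in particular, the optimal threshold for a spectral free strip. We also obtain the optimal rate of energy decay. If the numerical range of the pencil $\lambda^2+\lambda D+A_0$ lies in $\Re\lambda\le-\tau<0$, then the semigroup is bounded by $(2\tau t+14)\e^{-\tau t}$, and the coefficient $2$ is best possible. For self-adjoint $D$ we prove the sharp bound $(\tau t+\sqrt{1+\tau^2t^2})\e^{-\tau t}$. The results are applied to a pipe conveying fluid.
\end{abstract}

\section{Introduction}

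Small motions of a damped elastic structure are governed by an equation
\begin{equation}\label{sys}
\ddot z(t)+D\dot z(t)+A_0z(t)=0
\end{equation}
in a Hilbert space $H$, with a uniformly positive stiffness operator $A_0$ and an accretive damping operator $D$. The vector $(z,\dot z)^\top$ solves a first order equation whose generator $\cA$ is a linearization of the pencil $L(\lambda)=\lambda^2+\lambda D+A_0$. Usually only a few constants comparing $D$ with $A_0$ can be computed, and one wants to know what they imply for the spectrum of $\cA$ and for the decay of the energy.

Enclosures in terms of such constants $\beta,\gamma,\delta,\mu$, see \eqref{const}, and a sectoriality constant $k$ were obtained by Jacob and Trunk \cite{JT,JT2}. Jacob, Tretter, Trunk and Vogt \cite{JTTV} improved them by means of the quadratic numerical range and found a spectral free strip for $\beta\delta>4$. Gerhat and Tretter \cite{GT} derived further bounds for symmetric subordinate damping from the numerical range of the pencil. For a class of rational operator functions, enclosures that are minimal given the numerical ranges of the coefficients are due to Engstr\"om and Torshage \cite{ET}.

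Exponential decay for sectorial, uniformly accretive $D$ was proved by Hryniv and Shkalikov \cite{HS}; estimates of the rate can be found e.g.\ in \cite{BE,Ar}. For bounded self-adjoint $D$, Veseli\'c \cite{V} showed that $\|\e^{t\cA}\|\le C_\omega\e^{\omega t}$ for every $\omega>\sup\Re W(L)$, where $W(L)$ is the numerical range of $L$. His constant depends on the system and may blow up as $\omega$ decreases to this limit.

The aim of this paper is to replace these estimates by optimal ones. Our first main result, Theorem~\ref{main}, identifies the union of the spectra of all systems with prescribed constants. It covers all possible values of the constants and needs no assumption on the resolvent set. The union is described by explicit inequalities, and it is strictly smaller than the enclosure of \cite{JTTV} whenever $\beta>0$ and $0<k<\infty$.

To obtain the exact set it does not suffice to insert the defining inequalities of the constants into a scalar quadratic equation, because the constants are not independent. We show that
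\[
\beta\delta\le\mu^2\le4\beta\delta ,
\]
of which the first inequality was known, and we find the complete list of such relations. In particular, the case $\mu>0$, $\delta=0$ shown in \cite[Figures~2 and~6]{JTTV} never occurs. Moreover, a spectral free strip exists as soon as $\mu>2$. This condition is weaker than $\beta\delta>4$, and the number $2$ cannot be lowered.

Our second main result, Theorem~\ref{decay}, passes from the spectrum to the semigroup. If $\Re W(L)\le-\tau<0$, then
\[
\|\e^{t\cA}\|\le(2\tau t+14)\,\e^{-\tau t},\qquad t\ge0,
\]
for every accretive $D$. This yields the exact worst decay rate for given constants. For self-adjoint $D$ the factor can be replaced by $\tau t+\sqrt{1+\tau^2t^2}$, which is attained by the critically damped oscillator (Theorem~\ref{sa}). We do not know whether this last bound holds for all accretive $D$. The proofs combine the spectral shift of \cite{V} with a scalar multiplier constructed from the phases of the polynomials $\la L(\cdot)z,z\ra$. The idea of such a multiplier comes from the theory of robust strict positive realness \cite{ADKKM}.

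Throughout, $\C_+:=\{\zeta\in\C\mid\Re\zeta>0\}$, and ${\rm H}^p$ denotes the Hardy space on $\C_+$, see \cite{G}. All comparisons with \cite{JTTV} refer to its arXiv version.

\section{Operator framework}

In this section we fix the assumptions and the constants. Let $H\ne\{0\}$ be a complex Hilbert space.

\medskip
{\bf (A1)} $A_0$ is self-adjoint in $H$ and $\alpha:=\min\sigma(A_0)>0$.
\medskip

\noindent
Let $H_\hf:=\cD(A_0^\hf)$ with norm $\|z\|_\hf:=\|A_0^\hf z\|$, and let $H_{-\hf}$ be its dual with respect to the pivot space $H$. We write $\la\cdot,\cdot\ra$ for both the inner product of $H$ and the duality, and we extend $A_0$ to an operator from $H_\hf$ to $H_{-\hf}$.

\medskip
{\bf (A2)} $D:H_\hf\to H_{-\hf}$ is bounded and $\Re\la Dz,z\ra\ge0$ for $z\in H_\hf$.
\medskip

\noindent
A pair $(A_0,D)$ satisfying (A1), (A2) is called a \emph{system}. In $H_\hf\times H$ we consider
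\[
\cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix},\qquad
\cD(\cA)=\bigl\{(z,v)^\top\in H_\hf\times H_\hf\mid A_0z+Dv\in H\bigr\}.
\]
This operator is dissipative and has the bounded inverse $(z,v)^\top\mapsto(-A_0^{-1}(Dz+v),z)^\top$, so it generates a contraction semigroup $\e^{t\cA}$. The additional assumption (A3) of \cite{JTTV}, that $D$ maps $H_1:=\cD(A_0)$ into $H$, is needed here only to define the quadratic numerical range.

With infima and suprema over $z\in H_\hf\setminus\{0\}$, let
\begin{equation}\label{const}
\begin{aligned}
\beta&:=\inf\frac{\Re\la Dz,z\ra}{\|z\|^2},&\qquad
\gamma&:=\sup\frac{\Re\la Dz,z\ra}{\|z\|^2},\\
\delta&:=\inf\frac{\Re\la Dz,z\ra}{\|z\|_\hf^2},&
\mu&:=\inf\frac{\Re\la Dz,z\ra}{\|z\|\,\|z\|_\hf}.
\end{aligned}
\end{equation}
These are the constants of \cite{JTTV}, where $\alpha$ is called $a_0^2$. We also allow for bounds
\begin{equation}\label{knu}
|\Im\la Dz,z\ra|\le k\Re\la Dz,z\ra,\qquad \Re\la Dz,z\ra\le\nu\|z\|_\hf^2,\qquad z\in H_\hf,
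\end{equation}
with $k\in[0,\infty]$ and $\nu\in(0,\infty]$. Here and below, an upper bound containing an infinite constant is void. A finite $\nu$ always exists by (A2), while $\nu=\infty$ corresponds to the information used in \cite{JTTV}. We say that a system \emph{has the data} $(\alpha,\beta,\gamma,\delta,\mu,k,\nu)$ if the first five numbers are exactly its constants and \eqref{knu} holds.

\section{The spectral inclusion property}

In this section we reduce the location of the spectrum to a family of scalar equations. Let
\begin{align*}
W(L)&:=\bigl\{\lambda\in\C\mid\la L(\lambda)z,z\ra=0\text{ for some }z\in H_\hf\setminus\{0\}\bigr\},\\
\Xi&:=\overline{\bigl\{(\|z\|^2,\la Dz,z\ra)\mid\|z\|_\hf=1\bigr\}}.
\end{align*}
The set $\Xi\subset[0,1/\alpha]\times\C$ is compact. For $Y\subset[0,\infty)\times\C$ we put
\[
\Lambda(Y):=\{\lambda\in\C\mid s\lambda^2+w\lambda+1=0\text{ for some }(s,w)\in Y\}.
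\]
A number $\lambda=-\xi+\ii y\ne0$ is a zero of $s\lambda^2+w\lambda+1$ if and only if
\begin{equation}\label{root}
\Re w=\xi\bigl(|\lambda|^{-2}+s\bigr),\qquad \Im w=y\bigl(|\lambda|^{-2}-s\bigr).
\end{equation}

Under (A3), the quadratic numerical range $W^2(\cA|_{H_1\times H_1})$ consists of the zeros of $\lambda^2+\lambda\la Dg,g\ra+|\la f,g\ra_\hf|^2$ for $f,g\in H_1$ with $\|f\|_\hf=\|g\|=1$. In \cite[Theorem~5.4]{JTTV} its closure is shown to contain $\sigma(\cA)$, provided that every component of the complement meets $\rho(\cA)$. The following version of a standard inclusion, cf.\ \cite[\S26]{M} and \cite{GT}, shows that this hypothesis is superfluous.

\begin{prop}\label{incl}
For every system, $\sigma(\cA)\subset\overline{W(L)}=\Lambda(\Xi)$. If {\rm(A3)} holds, then $\overline{W(L)}\subset\overline{W^2(\cA|_{H_1\times H_1})}$.
\end{prop}

\begin{proof}
The set $\Lambda(\Xi)$ is closed and contains $W(L)$. None of the polynomials $s\lambda^2+w\lambda+1$ vanishes identically, so Hurwitz' theorem gives $\Lambda(\Xi)\subset\overline{W(L)}$.

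If $\lambda\notin\Lambda(\Xi)$, then by compactness $|\la L(\lambda)z,z\ra|\ge\varepsilon\|z\|_\hf^2$ for some $\varepsilon>0$ and all $z\in H_\hf$. By the Lax--Milgram lemma, $L(\lambda):H_\hf\to H_{-\hf}$ is bijective. The equation $(\lambda-\cA)(z,v)^\top=(f,g)^\top$ is equivalent to $L(\lambda)z=g+(D+\lambda)f$, $v=\lambda z-f$. Hence $\lambda\in\rho(\cA)$.

For the last claim choose $f=g/\|g\|_\hf$, and use the density of $H_1$ in $H_\hf$ together with Hurwitz' theorem.
\end{proof}

\section{Relations between the constants}

In this section we derive the restrictions on the data of a system. Theorem~\ref{main} will show that there are no others.

\begin{defn}\label{adm}
Data with $0<\alpha<\infty$, $\beta,\delta,\mu\in[0,\infty)$, $\beta\le\gamma\le\infty$ and $\beta\le\alpha\nu$ are called \emph{admissible} if either $\delta=\mu=0$, or $\delta,\mu>0$ and
\[
\alpha\mu^2\le\beta^2,\qquad\mu^2\le\gamma\delta,\qquad\beta\delta\le\mu^2\le\kappa_1\kappa_2\,\beta\delta,
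\]
where $\kappa_1:=1+\sqrt{1-\alpha\mu^2/\beta^2}$ and $\kappa_2:=1+\sqrt{1-\mu^2/(\gamma\delta)}$. In the first case we set $J:=\{1\}$, and in the second
\[
J:=\Bigl[\frac\beta\mu,\frac\mu\delta\Bigr]\cap\Bigl[\frac{\mu}{\kappa_2\delta},\frac{\kappa_1\beta}{\mu}\Bigr].
\]
\end{defn}

Since $1\le\kappa_j\le2$, the condition $\beta\delta\le\mu^2\le\kappa_1\kappa_2\beta\delta$ is equivalent to $J\ne\emptyset$, and it implies $\mu^2\le4\beta\delta$.

\begin{thm}\label{rel}
The data of every system are admissible, and there is a $c\in J$ with
\begin{equation}\label{line}
\Re\la Dz,z\ra\ge\frac\mu2\Bigl(c\|z\|^2+\frac1c\|z\|_\hf^2\Bigr),\qquad z\in H_\hf.
\end{equation}
\end{thm}

\begin{proof}
The inequalities $\beta\le\gamma$, $\beta\le\alpha\nu$ and $\mu\ge\sqrt\alpha\,\delta$ follow from the definitions. This settles the case $\mu=0$, so let $\mu>0$.

The set $\Xi_0:=\{(s,\Re w)\mid(s,w)\in\Xi\}\subset\R^2$ is the closure of the numerical range of $A_0^{-1}+\ii\Re(A_0^{-\hf}DA_0^{-\hf})$. It is therefore convex by the Toeplitz--Hausdorff theorem. By the definition of $\mu$, it is disjoint from the open convex set $O:=\{(s,x)\mid s>0,\ x<\mu\sqrt s\}$. Hence there is a non-zero functional $\ell(s,x)=b_1s+b_2x$ with $\sup_O\ell\le\min_{\Xi_0}\ell$.

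Finiteness of the supremum forces $b_1<0\le b_2$. If $b_2=0$, we would have $s\le0$ on $\Xi_0$, which is false. So we may take $b_2=1$ and $b_1=-\mu c/2$ with $c>0$. Then $\sup_O\ell=\mu/(2c)$, and thus
\begin{equation}\label{line2}
x\ge\frac\mu2\Bigl(cs+\frac1c\Bigr),\qquad(s,x)\in\Xi_0 .
\end{equation}
This is \eqref{line}, and it shows that $\delta>0$.

It remains to locate $c$. By compactness there is a point of $\Xi_0$ with $x=\mu\sqrt s$, and $s>0$ there since $x\ge\delta$. By \eqref{line2} this point is $(c^{-2},\mu/c)$. The inequalities $x\ge\beta s$ and $x\ge\delta$ now give $\beta/\mu\le c\le\mu/\delta$. Inserting $s\le1/\alpha$ and $s\ge\delta/\gamma$, respectively, in \eqref{line2}, we find
\begin{equation}\label{quad}
\beta\ge\frac\mu2\Bigl(c+\frac\alpha c\Bigr),\qquad
\delta\ge\frac\mu2\Bigl(\frac{c\delta}\gamma+\frac1c\Bigr).
\end{equation}
These are quadratic inequalities for $c$ and $1/c$. They hold if and only if $\alpha\mu^2\le\beta^2$, $\mu^2\le\gamma\delta$ and
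\begin{equation}\label{quad2}
(2-\kappa_1)\frac\beta\mu\le c\le\kappa_1\frac\beta\mu,\qquad
(2-\kappa_2)\frac\delta\mu\le\frac1c\le\kappa_2\frac\delta\mu .
\end{equation}
Hence $c\in J$, and the data are admissible.
\end{proof}

\section{Accretive and sectorial damping: the optimal enclosure}

In this section we compute the union of all spectra. For admissible data and $c\in J$, let $\Delta_c$ be the closed convex set of all $(s,w)\in[0,1/\alpha]\times\C$ with
\[
\max\Bigl\{\beta s,\ \delta,\ \frac\mu2\Bigl(cs+\frac1c\Bigr)\Bigr\}\le\Re w\le\min\{\gamma s,\nu\},\qquad|\Im w|\le k\Re w,
\]
and put
\[
\Sigma:=\bigcup_{c\in J}\Lambda(\Delta_c).
\]

\begin{thm}\label{main}
A system with given data exists if and only if the data are admissible. In this case:
\begin{enumerate}
\item[\rm(i)] every system with these data satisfies $\sigma(\cA)\subset\Sigma$;
\item[\rm(ii)] every $\lambda\in\Sigma$ belongs to $\sigma(\cA)$ for some system with these data, which can be chosen to satisfy {\rm(A3)}.
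\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{rel}, the data of a system are admissible and $\Xi\subset\Delta_c$ for some $c\in J$. So (i) follows from Proposition~\ref{incl}.

Now let admissible data and $c\in J$ be given. We first exhibit three points of $\Delta_c$ that realize the constants. Let $Q_1:=(1/\alpha,\beta/\alpha)$. If $\mu>0$, let
\[
Q_2:=(c^{-2},\mu/c),\qquad Q_3:=(\delta/\gamma,\delta).
\]
Since $c\in J$, we have \eqref{quad2} and hence \eqref{quad}. Thus $Q_1$ and $Q_3$ satisfy \eqref{line2}, and $Q_2$ satisfies it with equality. The other conditions for $Q_j\in\Delta_c$ follow from the chains
\[
\delta\le\frac\mu c\le\frac{\mu^2}\beta\le\frac\beta\alpha\le\nu,\qquad
\beta\le\mu c\le\frac{\mu^2}\delta\le\gamma,\qquad
\frac\delta\gamma\le\frac1{c^2}\le\frac1\alpha .
\]
If $\mu=\delta=0$, let $Q_2:=(0,0)$, and let $Q_3:=(\varepsilon,\gamma\varepsilon)$ for $\gamma<\infty$ and $Q_3:=(0,\varepsilon)$ for $\gamma=\infty$. Again $Q_1,Q_2,Q_3\in\Delta_c$ if $\varepsilon>0$ is small.

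Take any $Q_0\in\Delta_c$, and let $Y\subset\Delta_c$ be the convex hull of $Q_0,\dots,Q_3$. Since $Q_1\in Y$, there is a sequence $(s_j,w_j)$ with $s_j>0$ which is dense in $Y$. In $H=\ell^2(\mathbb N)$ define
\[
A_0:=\operatorname{diag}(1/s_j),\qquad D:=\operatorname{diag}(w_j/s_j).
\]
As $(w_j)$ is bounded, (A1)--(A3) hold. If $\|z\|_\hf=1$, then $(\|z\|^2,\la Dz,z\ra)$ is the convex combination of the points $(s_j,w_j)$ with weights $|z_j|^2/s_j$. Hence $\Xi=Y$.

The inclusion $Y\subset\Delta_c$ gives \eqref{knu}. It also shows that the four constants in \eqref{const} are at least $\beta$, at most $\gamma$, at least $\delta$ and at least $\mu$, respectively. The point $Q_1$ realizes $\alpha$ and $\beta$. The values $\gamma,\delta,\mu$ are attained at $Q_2$ or $Q_3$, or approached along the segments from $Q_1$ to these points. So the system has the given data.

Finally, the zeros of $s_j\lambda^2+w_j\lambda+1$ are eigenvalues of $\cA$. By Hurwitz' theorem, $\Lambda(\{Q_0\})\subset\Lambda(Y)\subset\sigma(\cA)$, which proves (ii).
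\end{proof}

By \eqref{root}, $\Sigma$ lies in the closed left half-plane. It does not meet $\ii\R$ if $\delta>0$, or if $\beta>0$ and $k<\infty$. In the open left half-plane it has the following explicit form.

\begin{prop}\label{explicit}
Let $\gamma>0$ and $\lambda=-\xi+\ii y$ with $\xi>0$. Define
\begin{align*}
u_-&:=\max\Bigl\{\frac{\alpha-|\lambda|^2}{\alpha+|\lambda|^2},\ 1-\frac{2\xi}\beta,\ \frac{2\xi}{\nu|\lambda|^2}-1,\ -\frac{k\xi}{|y|}\Bigr\},\\
u_+&:=\min\Bigl\{1,\ 1-\frac{2\xi}\gamma,\ \frac{2\xi}{\delta|\lambda|^2}-1,\ \frac{k\xi}{|y|}\Bigr\},
\end{align*}
omitting terms with an infinite constant or a vanishing denominator, and let
\[
G(u):=\min_{c\in J}\Bigl(c(1-u)+\frac{|\lambda|^2}c(1+u)\Bigr).
\]
Then $\lambda\in\Sigma$ if and only if $u_-\le u_+$ and $\mu\min\{G(u_-),G(u_+)\}\le4\xi$.
\end{prop}

\begin{proof}
Parametrize $s\ge0$ by $u\in(-1,1]$ via $s=\frac{1-u}{(1+u)|\lambda|^2}$. Then \eqref{root} reads $w=\frac{2(\xi+\ii uy)}{(1+u)|\lambda|^2}$. The conditions in $\Delta_c$ that do not involve $c$ become
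\begin{gather*}
\alpha(1-u)\le(1+u)|\lambda|^2,\qquad\beta(1-u)\le2\xi\le\gamma(1-u),\\
\delta(1+u)|\lambda|^2\le2\xi\le\nu(1+u)|\lambda|^2,\qquad|uy|\le k\xi,
\end{gather*}
that is, $u\in[u_-,u_+]$. The remaining condition holds for some $c\in J$ if and only if $\mu G(u)\le4\xi$. As $G$ is concave, its minimum over $[u_-,u_+]$ is attained at an endpoint.
\end{proof}

\begin{rem}
The bounds in \cite[Theorems~6.1, 6.2\,(i), 6.2\,(iii)]{JTTV} are three of the inequalities contained in $u_-\le u_+$, namely
\[
1-\frac{2\xi}\beta\le\frac{2\xi}{\delta|\lambda|^2}-1,\qquad
1-\frac{2\xi}\beta\le\frac{k\xi}{|y|},\qquad
-\frac{k\xi}{|y|}\le\frac{2\xi}{\delta|\lambda|^2}-1 .
\]
The sector in \cite[Theorem~6.2\,(ii)]{JTTV} results from $G(u)\ge2|\lambda|\sqrt{1-u^2}$ and $|uy|\le k\xi$.

If $\beta>0$ and $0<k<\infty$, then $\Sigma$ is strictly smaller than the intersection of these sets, even for $\nu=\infty$. Indeed, near $0$ the first term of $u_-$ gives $|y|\le k\xi+O(\xi^3)$, whereas that intersection is bounded there by $|y|=k\xi/(1-2\xi/\beta)$. For $\nu<\infty$, the whole disk $|\lambda+\frac1{2\nu}|<\frac1{2\nu}$ is excluded as well.
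\end{rem}

For self-adjoint $D$, the condition $\mu>2$ in the next result is the classical overdamping condition of \cite{Du,KL}. Here $D$ is only accretive.

\begin{cor}\label{strip}
If $\mu>2$ and $c\in J$ is as in \eqref{line}, then
\[
\Bigl\{\lambda\in\C\Bigm|\frac{2c}\mu<-\Re\lambda<\frac{\mu c}2\Bigr\}\subset\rho(\cA).
\]
\end{cor}

\begin{proof}
For $\lambda$ in this strip, \eqref{root} gives $\Re w\le\xi s+1/\xi<\frac\mu2(cs+\frac1c)$. Hence $\lambda\notin\Lambda(\Xi)$.
\end{proof}

\begin{example}\label{ex}
Let $0<\alpha<1$ and $\mu>0$. Let $A_0$ be diagonal with eigenvalues dense in $[\alpha,\infty)$, and let $D=\frac\mu2(I+A_0)$. The constants are $\beta=\frac\mu2(1+\alpha)$, $\gamma=\infty$, $\delta=\frac\mu2$ and $\mu$, and one computes $J=\{1\}$.

For $\alpha=\frac12$ and $\mu=3$ we have $\beta\delta=\frac{27}8<4$, so \cite[Theorem~6.1]{JTTV} gives no strip. By Corollary~\ref{strip}, \emph{every} system with these constants has no spectrum in $-\frac32<\Re\lambda<-\frac23$.

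The spectrum of the diagonal system is the closure of the set of zeros of $\lambda^2+\frac\mu2(1+a)\lambda+a$, $a\ge\alpha$. If $\mu\le2$, the two zeros have the same real part for $a=1$, so $\Re\sigma(\cA)$ is an interval. Thus the threshold $\mu>2$ is optimal.
\end{example}

\section{Accretive damping: estimates for the semigroup}

In this section we show that $W(L)$ controls the semigroup, with constants independent of the system.

\begin{thm}\label{decay}
Let $\tau>0$ and suppose that $\Re\lambda\le-\tau$ for all $\lambda\in W(L)$. Then, for $t\ge0$,
\begin{enumerate}
\item[\rm(i)] $\|\e^{t\cA}\|\le(2\tau t+14)\,\e^{-\tau t}$;
\item[\rm(ii)] if $v\in H$ and $z(t)$ is the first component of $\e^{t\cA}(0,v)^\top$, then $\|z(t)\|\le t\,\e^{-\tau t}\|v\|$.
\end{enumerate}
\end{thm}

For $H=\C$, $A_0=\tau^2$, $D=2\tau$, equality holds in (ii), and $\|\e^{t\cA}\|=(\tau t+\sqrt{1+\tau^2t^2})\e^{-\tau t}$. So only the additive constant $14$ can be improved. The proof requires two lemmas.

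\begin{lem}\label{red}
It suffices to prove Theorem~{\rm\ref{decay}}, and Theorem~{\rm\ref{sa}} below, in the case
\begin{equation}\label{fin}
\dim H<\infty,\qquad\tau=1,\qquad W(L)\subset\{\lambda\in\C\mid\Re\lambda<-1\}.
\end{equation}
\end{lem}

\begin{proof}
For $0<\tau'<\tau$, replacing $(A_0,D)$ by $(A_0/\tau'^2,D/\tau')$ divides $W(L)$ by $\tau'$ and turns $\cA$ into an operator unitarily equivalent to $\cA/\tau'$. Letting $\tau'\to\tau$, we obtain the estimates for all finite dimensional systems.

In the general case fix $t>0$, $j\in\mathbb N$ and $X_0\in H_\hf\times H_\hf$, and put $X_l:=(I-\frac tj\cA)^{-l}X_0$. Let $N\subset H_\hf$ be the span of the components of $X_0,\dots,X_j$. Restricting the forms of $A_0$ and $D$ to $N$ gives a finite dimensional system with generator $\cA_N$. The numerical range of its pencil is contained in $W(L)$, and symmetry of $D$ is preserved.

For $X\in\cD(\cA)\cap(N\times N)$, the vector $\cA_NX$ is the orthogonal projection of $\cA X$ onto $N\times N$. Hence $(I-\frac tj\cA_N)X_l=X_{l-1}$ for $1\le l\le j$, and so
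\[
X_j=\Bigl(I-\frac tj\cA_N\Bigr)^{-j}X_0=\int_0^\infty\rho_j(s)\,\e^{s\cA_N}X_0\dd s,
\]
where $\rho_j$ is the density of the gamma distribution with mean $t$ and variance $t^2/j$. The asserted bounds are bounded continuous functions of time which do not depend on $N$. Since $X_j\to\e^{t\cA}X_0$ as $j\to\infty$, they carry over to $\e^{t\cA}X_0$, and by density to all initial values.
\end{proof}

We use the following form of the Herglotz representation. Let $M$ be a matrix function, holomorphic in $\C_+$ and continuous on $\overline{\C_+}$, with $\Re M\ge0$ and $\zeta M(\zeta)\to I$ as $\zeta\to\infty$. Then
\begin{equation}\label{herg}
M(\zeta)=\int_\R\frac{F(y)}{\zeta-\ii y}\dd y,\qquad F(y)=\frac1\pi\Re M(\ii y)\ge0,\qquad\int_\R F(y)\dd y=I.
\end{equation}

\begin{lem}\label{mult}
Assume \eqref{fin}. Then there is a zero-free holomorphic function $n$ on $\C_+$ with the following properties.
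\begin{enumerate}
\item[\rm(a)] The functions $m:=1/n$ and $M(\zeta):=n(\zeta)L(\zeta-1)^{-1}$ have representations \eqref{herg}, with densities $f$ and $F$, respectively.
\item[\rm(b)] $|n(1)|\le2$.
\item[\rm(c)] The function $\varphi(t):=\int_\R\e^{\ii yt}f(y)\dd y$ is locally absolutely continuous on $[0,\infty)$, and $\int_0^\infty|\varphi'(t)|^2\dd t\le\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\|z\|=1$ write $\la L(\zeta-1)z,z\ra=(\zeta-\zeta_1)(\zeta-\zeta_2)$. The zeros lie in a fixed compact subset of the open left half-plane. For $\Re\zeta\ge0$ let
\[
\vartheta_z(\zeta):=\arg(\zeta-\zeta_1)+\arg(\zeta-\zeta_2)\in(-\pi,\pi).
\]
Let $\theta_+(y)$ and $\theta_-(y)$ be the maximum and the minimum of $\vartheta_z(\ii y)$ over $\|z\|=1$. These are Lipschitz functions of $y\in\R$. The numerical range of the matrix $L(\ii y-1)$ is compact and convex and does not contain $0$. Since the unit sphere is connected and $\vartheta_z(\ii y)$ is continuous in $z$, it follows that $\theta_+-\theta_-<\pi$.

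We claim that
\begin{equation}\label{phase}
\theta_-(y)\ge\arctan y-\frac\pi2\quad(y\ge0),\qquad\theta_+(y)\le\arctan y+\frac\pi2\quad(y\le0).
\end{equation}
The product $(\zeta_1-1)(\zeta_2-1)=\la A_0z,z\ra$ is positive. So we may write $\zeta_1-1=-\xi_1(1-\ii b)$ and $\zeta_2-1=-\xi_2(1+\ii b)$ with $\xi_1,\xi_2>1$ and $b\ge0$. Then
\[
\vartheta_z(\ii y)=\arctan\frac{y-b\xi_1}{\xi_1-1}+\arctan\frac{y+b\xi_2}{\xi_2-1}.
\]
For $y\ge0$ the second term is at least $\arctan b$. If $b\ge y$, the sum is therefore at least $\arctan y-\frac\pi2$. If $b<y$, the first term is at least $-\arctan b$, and the sum is non-negative. The case $y\le0$ follows by complex conjugation, which proves \eqref{phase}.

Now define
\[
\theta(y):=\begin{cases}\max\{\arctan y,\ \theta_+(y)-\frac\pi2\},&y\ge0,\\[1mm]
\min\{\arctan y,\ \theta_-(y)+\frac\pi2\},&y\le0.\end{cases}
\]
By \eqref{phase}, both expressions vanish at $y=0$. Thus $\theta$ is Lipschitz, and \eqref{phase} together with $\theta_+-\theta_-<\pi$ gives
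\begin{equation}\label{theta}
|\vartheta_z(\ii y)-\theta(y)|\le\frac\pi2,\qquad\arctan|y|\le\theta(y)\operatorname{sgn}y\le\frac\pi2 .
\end{equation}
The function $h(y):=\theta(y)-\arctan y$ is Lipschitz, lies in $L^2(\R)$ and satisfies $yh(y)\ge0$. Its Hilbert transform is then uniformly continuous and square integrable, so it vanishes at infinity. Consequently,
\[
\Gamma(\zeta):=\frac\ii\pi\int_\R\frac{h(y)}{\zeta-\ii y}\dd y
\]
belongs to ${\rm H}^2$, is continuous on $\overline{\C_+}$, tends to $0$ at infinity, and satisfies $\Im\Gamma(\ii y)=h(y)$. We set $n(\zeta):=(\zeta+1)\e^{\Gamma(\zeta)}$.

(a) The function $\arg n:=\arg(\zeta+1)+\Im\Gamma$ is bounded and harmonic with boundary values $\theta$. By \eqref{theta} and the maximum principle, $|\arg n|\le\frac\pi2$ and $|\vartheta_z-\arg n|\le\frac\pi2$ in $\C_+$. Hence $\Re m\ge0$ and $\Re(M^{-1})\ge0$, and so $\Re M\ge0$. Moreover, $\zeta m(\zeta)\to1$ and $\zeta M(\zeta)\to I$ as $\zeta\to\infty$.

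(b) This follows from $\Re\Gamma(1)=-\frac1\pi\int_\R\frac{yh(y)}{1+y^2}\dd y\le0$.

(c) Let $g(\zeta):=\zeta m(\zeta)$. Since $\Gamma$ is bounded and in ${\rm H}^2$, we have $g-1\in{\rm H}^2$. By \eqref{theta}, $0\le y\Im g(\ii y)\le\Re g(\ii y)$. Hence, for $y\ne0$,
\[
(\Im g(\ii y))^2\le\frac{\Re g(\ii y)\,\Im g(\ii y)}y=\frac12\Re\bigl(\ii y\,m(\ii y)^2\bigr).
\]
As $\zeta m(\zeta)^2\sim1/\zeta$ at infinity, Cauchy's theorem on large half-disks shows that $\int_{-R}^R\ii y\,m(\ii y)^2\dd y\to\pi$ as $R\to\infty$. Further, $(g-1)^2\in{\rm H}^1$ has integral $0$ over the imaginary axis. Therefore
\[
\int_\R|g(\ii y)-1|^2\dd y=2\int_\R(\Im g(\ii y))^2\dd y\le\pi .
\]
By the Paley--Wiener theorem, $g-1$ is the Laplace transform of some $\psi$ with $\int_0^\infty|\psi|^2\le\frac12$. Since $m=g/\zeta$ is the Laplace transform of $\varphi$, we obtain $\varphi(t)=1+\int_0^t\psi$.
\end{proof}

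\begin{proof}[Proof of Theorem~{\rm\ref{decay}}]
Assume \eqref{fin}. The unitary map $(z,v)^\top\mapsto(A_0^\hf z,v)^\top$ transforms $\cA$ into a matrix $\cB$ in $H\times H$. With $S:=L(\lambda)^{-1}$,
\begin{equation}\label{res}
\cB=\begin{bmatrix}0&A_0^\hf\\-A_0^\hf&-D\end{bmatrix},\qquad
(\lambda-\cB)^{-1}=\begin{bmatrix}\frac1\lambda(I-A_0^\hf SA_0^\hf)&A_0^\hf S\\-SA_0^\hf&\lambda S\end{bmatrix}.
\end{equation}
For $\zeta=\lambda+1$ we have $S=m(\zeta)M(\zeta)$. The function $m(\zeta)/(\zeta-\ii y)$ is the Laplace transform of
\[
\Psi(t,y):=\int_0^t\varphi(s)\e^{\ii y(t-s)}\dd s,\qquad|\Psi(t,y)|\le t .
\]
The Laplace transform of $z(t)$ in (ii) is $Sv$. Hence $\e^tz(t)=\int_\R\Psi(t,y)F(y)v\dd y$, and (ii) follows from $F\ge0$ and $\int F=I$.

To prove (i), put $r:=\Re n(1)\in(0,2]$. From $M(1)=n(1)A_0^{-1}$ and $m(1)=1/n(1)$ we get
\begin{equation}\label{mom}
\int_\R\frac{F(y)}{1+y^2}\dd y=rA_0^{-1},\qquad
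\int_\R\frac{f(y)}{1+y^2}\dd y=\frac r{|n(1)|^2}\le\frac1r .
\end{equation}
The diagonal entries of the resolvent in \eqref{res} can be written as
\begin{align*}
\frac{I-A_0^\hf SA_0^\hf}\lambda&=n(1)\int_\R\frac{f(y)\dd y}{(1-\ii y)(\zeta-\ii y)}\,I+m(\zeta)\int_\R\frac{A_0^\hf F(y)A_0^\hf}{(1-\ii y)(\zeta-\ii y)}\dd y,\\
\lambda S&=m(\zeta)I-m(\zeta)\int_\R\frac{(1-\ii y)F(y)}{\zeta-\ii y}\dd y.
\end{align*}
Inverting the Laplace transform, which is justified by the bound \eqref{Z1} below, we obtain for $X=(x_1,x_2)^\top$ and $X'=(x_1',x_2')^\top$
\begin{multline*}
\e^t\la\e^{t\cB}X,X'\ra=\chi(t)\la x_1,x_1'\ra+\varphi(t)\la x_2,x_2'\ra\\
+\int_\R(1-\ii y)\Psi(t,y)\Bigl\la F(y)\Bigl(\frac{A_0^\hf x_1}{1-\ii y}+x_2\Bigr),\ \frac{A_0^\hf x_1'}{1+\ii y}-x_2'\Bigr\ra\dd y,
\end{multline*}
where $\chi(t):=n(1)\int_\R\e^{\ii yt}(1-\ii y)^{-1}f(y)\dd y$. We have $|\varphi|\le1$, and $|\chi|\le\sqrt r\le\sqrt2$ by \eqref{mom} and the Cauchy--Schwarz inequality. Also by \eqref{mom}, the first vector in the integrand has norm at most $\sqrt r\|x_1\|+\|x_2\|\le\sqrt{1+r}\,\|X\|$ in $L^2(F(y)\dd y)$, and likewise for the second. Thus
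\begin{equation}\label{almost}
\e^t\|\e^{t\cB}\|\le\sqrt2+(1+r)\sup_{y\in\R}Z,\qquad Z:=\sqrt{1+y^2}\,|\Psi(t,y)| .
\end{equation}

Integration by parts gives $\ii y\Psi=\e^{\ii yt}-\varphi(t)+\int_0^t\varphi'(s)\e^{\ii y(t-s)}\dd s$. So Lemma~\ref{mult}\,(c) implies
\begin{equation}\label{Z1}
y^2|\Psi|^2\le\bigl(2+\sqrt{t/2}\bigr)^2\le t+8,\qquad Z\le\sqrt{t^2+t+8}\le t+3 .
\end{equation}
Next, the definition of $\varphi$ yields $|\Psi(t,y)|\le\int_\R\min\{t,2/|y-y'|\}f(y')\dd y'$. Since $\frac1{1+y^2}\le\frac1{1+y'^2}+\frac34|y-y'|$, it follows from \eqref{mom} that
\[
\frac{|\Psi|}{1+y^2}\le\frac tr+\frac32 .
\]
With $b:=y^2/(1+y^2)$, the left hand side equals $Z(1-b)^{3/2}\ge Z-\frac32bZ$, and $bZ^2\le t+8$ by \eqref{Z1}. If $Z>0$, multiplication by $r\le2$ gives
\[
rZ\le t+3+\frac{6(t+8)}{rZ}.
\]
Hence $rZ\le t+9$. Inserting this and \eqref{Z1} in \eqref{almost}, we arrive at $\e^t\|\e^{t\cB}\|\le2t+12+\sqrt2$.
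\end{proof}

The optimal rate for given data is determined by three scalar equations. Replacing $\nu$ by $\min\{\nu,\gamma/\alpha\}$ does not change the class of systems, so we may assume $\alpha\nu\le\gamma$.

\begin{cor}\label{rate}
Consider admissible data with $\beta>0$, $k,\nu<\infty$ and $\alpha\nu\le\gamma$. Using the principal square root, let
\begin{align*}
\varrho(a,p)&:=\tfrac12\Bigl(p-\Re\sqrt{(1+\ii k)^2p^2-4a}\Bigr),\\
\tau_*&:=\min\bigl\{\varrho(\alpha,\beta),\ \varrho(\alpha,\alpha\nu),\ \varrho(\gamma/\nu,\gamma)\bigr\},
\end{align*}
where the last term is replaced by $1/(\nu(1+k^2))$ if $\gamma=\infty$. Then $\max\Re\Sigma=-\tau_*<0$. Every system with these data satisfies the estimates of Theorem~{\rm\ref{decay}} with $\tau=\tau_*$, and for one of them the growth bound equals $-\tau_*$.
\end{cor}

\begin{proof}
Let $a,p>0$ and $q\in\R$. The zeros of $\lambda^2+(p+\ii q)\lambda+a$ have the form $\lambda_1=-\xi+\ii y$ and $b\overline{\lambda_1}$ with $\xi>0$ and $b\ge1$. Here $p=(b+1)\xi$, $q=(b-1)y$ and $a=b|\lambda_1|^2$. For $q=kp$ we have $\xi=\varrho(a,p)$, so $\tau_*>0$. The function
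\[
\Phi_\tau(p,q):=\tau(p-\tau)\Bigl(1+\frac{q^2}{(p-2\tau)^2}\Bigr)
\]
is strictly increasing in $\tau\in(0,p/2)$. If $b>1$, then $\xi<p/2$ and $a=\Phi_\xi(p,q)$. If $b=1$, then $q=0$, $\xi=p/2$ and $a\ge p^2/4$. In both cases, for $\tau>0$,
\begin{equation}\label{hur}
\xi>\tau\iff p>2\tau\ \text{ and }\ a>\Phi_\tau(p,q).
\end{equation}

Let $0<\tau<\tau_*$. Then $\beta>2\tau$ by \eqref{hur}. The function $\Phi(p):=\Phi_\tau(p,kp)$ is convex for $p>2\tau$, being a non-negative combination of integer powers of $p-2\tau$. By \eqref{hur}, we have $\Phi(p)<\max\{\alpha,p/\nu\}$ at $p=\beta$, $p=\alpha\nu$ and $p=\gamma$. If $\gamma=\infty$, this inequality holds for large $p$ since $\Phi(p)/p\to\tau(1+k^2)<1/\nu$. By convexity it holds for all finite $p$ with $\beta\le p\le\gamma$.

For $\|z\|=1$, the numbers $a=\|z\|_\hf^2$ and $p+\ii q=\la Dz,z\ra$ satisfy $\beta\le p\le\gamma$, $|q|\le kp$ and $a\ge\max\{\alpha,p/\nu\}$. So \eqref{hur} shows that $\Re W(L)\le-\tau_*$ for every system with the given data, and Theorem~\ref{decay} applies.

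Conversely, $\Delta_c$ contains the points
\[
\bigl(1/\alpha,(1+\ii k)\beta/\alpha\bigr),\qquad\bigl(1/\alpha,(1+\ii k)\nu\bigr),\qquad\bigl(\nu/\gamma,(1+\ii k)\nu\bigr),
\]
and one of them produces a zero with real part $-\tau_*$. The remaining claims follow from Theorem~\ref{main} and Proposition~\ref{incl}.
\end{proof}

\section{Self-adjoint damping: spectrum and semigroup}

In this section $A_0^{-\hf}DA_0^{-\hf}$ is self-adjoint, that is, $k=0$. For non-real $\lambda$ this forces $u=0$ in the proof of Proposition~\ref{explicit}. So, if $\mu>0$, the set $\Sigma\setminus\R$ consists of the non-real $\lambda$ with
\[
|\lambda|^2\ge\alpha,\qquad\max\{\beta,\delta|\lambda|^2\}\le-2\Re\lambda\le\min\{\gamma,\nu|\lambda|^2\},
\]
for which
\[
\Bigl|\lambda+\frac{2c}\mu\Bigr|^2\le c^2\Bigl(\frac4{\mu^2}-1\Bigr)\quad\text{for some }c\in J.
\]
For $\mu<2$, the sector in \cite[Theorem~7.2\,(ii)]{JTTV} is thus replaced by a compact family of disks inscribed in it. For the constants of Example~\ref{ex} there is only one disk.

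For the semigroup, critical damping turns out to be the worst case at every time.

\begin{thm}\label{sa}
Let $A_0^{-\hf}DA_0^{-\hf}$ be self-adjoint, let $\tau>0$, and suppose that $\Re\lambda\le-\tau$ for all $\lambda\in W(L)$. Then
\[
\|\e^{t\cA}\|\le\bigl(\tau t+\sqrt{1+\tau^2t^2}\bigr)\e^{-\tau t},\qquad t\ge0.
\]
Equality holds for all $t$ if $H=\C$, $A_0=\tau^2$ and $D=2\tau$.
\end{thm}

\begin{proof}
By Lemma~\ref{red} we may assume \eqref{fin}. A real monic quadratic polynomial with zeros in the open left half-plane has positive coefficients. Hence $L(\zeta-1)=\zeta^2+\zeta D_1+A_1$ with positive definite matrices $D_1$ and $A_1$. Therefore
\[
M(\zeta):=\zeta L(\zeta-1)^{-1}=(\zeta+D_1+A_1/\zeta)^{-1}
\]
has a representation \eqref{herg}, and $F$ is even because $M(\overline\zeta)=M(\zeta)^*$. With $b(y):=\sqrt{1+y^2}$ this gives
\[
L(\lambda)^{-1}=\int_\R\frac{F(y)\dd y}{\lambda^2+2\lambda+b(y)^2},\qquad A_0^{-1}=\int_\R\frac{F(y)}{b(y)^2}\dd y .
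\]
Consequently,
\[
U(x_1,x_2)^\top:=\bigl(b^{-1}F^\hf A_0^\hf x_1,\ F^\hf x_2\bigr)^\top
\]
defines an isometry from $H\times H$ into $L^2(\R;H\times H)$. Let $\cB_y$ be the matrix in \eqref{res} for the scalar system $(b(y)^2,2)$. Comparing entries in \eqref{res}, we see that $(\lambda-\cB)^{-1}=U^*(\lambda-\cB_y)^{-1}U$ for $\Re\lambda>0$, where $(\lambda-\cB_y)^{-1}$ acts by multiplication. Hence $\|\e^{t\cB}\|\le\sup_y\|\e^{t\cB_y}\|$.

With $\eta:=\sin(yt)/y$, and $\eta:=t$ for $y=0$, we have
\[
\e^t\e^{t\cB_y}=\begin{bmatrix}\cos(yt)+\eta&b\eta\\-b\eta&\cos(yt)-\eta\end{bmatrix}.
\]
This matrix has determinant $1$ and squared Hilbert--Schmidt norm $2+4\eta^2$. Its norm is therefore $|\eta|+\sqrt{1+\eta^2}\le t+\sqrt{1+t^2}$, with equality for $y=0$.
\end{proof}

\section{Application: Oscillations of a pipe conveying fluid}

The pinned pipe considered in \cite[Section~8]{JTTV} corresponds to $H=L^2(0,1)$ and
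\[
A_0z=Ez^{(4)},\qquad Dz=Cz^{(4)}+Kz',\qquad z(0)=z(1)=z''(0)=z''(1)=0,
\]
with constants $E,C,K>0$. By \cite[Proposition~8.1]{JTTV} and the computations preceding it,
\[
\alpha=E\pi^4,\quad\beta=C\pi^4,\quad\gamma=\infty,\quad\delta=\frac CE,\quad\mu=\frac{C\pi^2}{\sqrt E},\quad k=\frac K{C\pi^3},
\]
and $\Re\la Dz,z\ra=\frac CE\|z\|_\hf^2$. So we may take $\nu=C/E$, and then $\alpha\nu=\beta$. Corollary~\ref{rate} yields the following.

\begin{cor}
For the pipe we have $\Re\sigma(\cA)\le-\tau_*$ and $\|\e^{t\cA}\|\le(2\tau_*t+14)\e^{-\tau_*t}$ for $t\ge0$, where
\[
\tau_*=\min\Bigl\{\frac12\Bigl(C\pi^4-\Re\sqrt{(C\pi^4+\ii K\pi)^2-4E\pi^4}\Bigr),\ \frac{EC\pi^6}{C^2\pi^6+K^2}\Bigr\}.
\]
\end{cor}

\begin{example}
For the values $E=25$, $C=1$, $K=14$ of \cite[Example~8.3]{JTTV}, the two terms are approximately $19.86$ and $20.77$. The enclosure obtained there reaches the origin. We see that its entire part to the right of $\Re\lambda=-\tau_*\approx-19.86$ is free of spectrum, and that the semigroup obeys the above estimate with this rate.
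\end{example}

\end{document}
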